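\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{observation}[thm]{Observation}

\def\leq{\leqslant} \def\geq{\geqslant}
\def\R{\mathbb R} \def\Q{\mathbb Q} \def\Z{\mathbb Z}
\def\ER{\exists\mathbb R} \def\AR{\forall\mathbb R}

\begin{document}

\title[Recognising hyperbolic and stable polynomials]{The complexity of recognising hyperbolic and stable polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that deciding whether a form is hyperbolic in a given direction is complete for the universal theory of the reals, in every fixed degree $d\geq3$. The same holds for real stability, even for multiaffine cubics with positive coefficients, and hence for the strongly Rayleigh property. Saunderson and Chin had shown that hyperbolicity and real stability are coNP-hard; our results determine their exact complexity. We also prove completeness for the Lee--Yang property, and construct non-hyperbolic cubics whose rational witnesses all need exponentially many digits.
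\end{abstract}

\subjclass[2020]{Primary 68Q17; Secondary 26C10, 14P10}
\keywords{hyperbolic polynomials, stable polynomials, Lee--Yang polynomials, existential theory of the reals}

\maketitle

\section{Introduction}

A real form $p$ in $n$ variables is {\it hyperbolic} with respect to $e\in\R^n$ if $p(e)\neq0$ and, for every $x\in\R^n$, the polynomial
\begin{equation}\label{E-hyp}
\tau\longmapsto p(x+\tau e)
\end{equation}
has only real zeros. A real polynomial is {\it real stable} if it does not vanish when all its variables have positive imaginary part. These notions underlie hyperbolic programming, the half-plane property of matroids \cite{COSW} and the theory of negative dependence \cite{BBL}. We ask how hard it is to recognise them.

For a quadratic form one only has to compute a signature. Raghavendra, Ryder and Srivastava \cite{RRS} gave a strongly polynomial test for real stability in two variables. With an unbounded number of variables the situation is different. Saunderson \cite{Sa} used the fact that, for a cubic form $c$,
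\begin{equation}\label{E-Sa}
t^3-3|x|^2t+2c(x)\ \text{ is hyperbolic in the direction of $t$}
\iff \max_{|x|=1}|c(x)|\leq1.
\end{equation}
Combining this with Nesterov's encoding \cite{N} of the clique number, he proved that hyperbolicity of cubics is coNP-hard. Chin \cite{Ch} then proved the same for real stability.

The natural upper bound is a possibly larger class. Recall that $\ER$ consists of the decision problems that reduce in polynomial time to the solvability over $\R$ of a system of polynomial equations and inequalities with integer coefficients. The class $\AR$ consists of their complements, and
\[
\mathrm{coNP}\subseteq\AR\subseteq\mathrm{PSPACE},
\]
the second inclusion being due to Canny \cite{Ca}. Both of our problems lie in $\AR$. As far as we know, their position between coNP and $\AR$ had not been determined. We show in Theorems \ref{T-1} and \ref{T-2} that both are $\AR$-complete.

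There is one obstacle. Failure of hyperbolicity is an open condition on the coefficients, whereas the standard $\ER$-complete problems ask for an exact solution of a system of equations. A direct encoding of such a system by \eqref{E-Sa} distinguishes a maximum equal to $1$ from a maximum less than $1$, and in both cases the cubic is hyperbolic. The threshold therefore has to be moved by a doubly exponentially small amount, which is too small to be written as a coefficient. Generating such numbers by repeated squaring is a familiar device; Schaefer and \v Stefankovi\v c \cite{SS} use it to pass from equations to strict inequalities. In Lemma \ref{L-1} we carry it out within a single unconstrained quartic, which is what is needed to arrive at a cubic.

In Section \ref{S-2} we prove the result for hyperbolic forms, and give an unconditional lower bound for the size of witnesses. In Section \ref{S-3} we apply the construction to real stable polynomials. Section \ref{S-4} treats Lee--Yang polynomials and real-rooted cosine sums.

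\section{Results}\label{S-2}

A polynomial is given by the list of its nonzero terms, with rational coefficients in binary. Reductions are polynomial-time many-one reductions, and $|x|$ denotes the Euclidean norm.

\begin{thm}\label{T-1}
Fix $d\geq3$. Given a rational form $p$ of degree $d$ and a rational vector $e$, it is $\AR$-complete to decide whether $p$ is hyperbolic with respect to $e$.
\end{thm}

The proof uses two published results.
\begin{itemize}
\item[(A)] (Schaefer \cite{Sc}.) It is $\ER$-complete to decide whether given integer polynomials of degree at most $2$ in $x_1,\ldots,x_r$ have a common zero in the closed unit ball.
\item[(B)] (Jeronimo, Perrucci and Tsigaridas \cite{JPT}, applied to the sphere.) Let $Q$ be an integer polynomial of degree at most $4$ in $n\geq2$ variables, with coefficients of modulus at most $H$, where $H\geq2n+2$. If the minimum $\mu$ of $Q$ on the unit sphere is nonzero, then
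\[
|\mu|\geq\bigl(2^{4-n/2}H4^n\bigr)^{-n8^n}.
\]
\end{itemize}

We start with a quartic that has small coefficients, and whose minimum is negative but extremely close to $0$. Put $\eta_i=2^{-2^i}$, so that $\eta_1=\frac14$ and $\eta_{i+1}=\eta_i^2$.

\begin{lem}\label{L-1}
For $k\geq1$, $y\in\R^k$ and $s\in\R$, let
\begin{align*}
E(y)&=(4y_1-1)^2+\sum_{i=1}^{k-1}(y_{i+1}-y_i^2)^2,\\
\varphi_k(y,s)&=2kE(y)+(8|y|^2+s^2-1)^2-y_k^2.
\end{align*}
Then $\varphi_k\geq-2\eta_k^2$ on $\R^{k+1}$, and $\varphi_k$ takes the value $-\eta_k^2$.
\end{lem}

\begin{proof}
At $y=(\eta_1,\ldots,\eta_k)$ we have $E(y)=0$ and $|y|^2<\sum_{i\geq1}16^{-i}<\frac18$. Taking $s=\sqrt{1-8|y|^2}$ gives the value $-\eta_k^2$.

For the lower bound, suppose first that $|y|\geq\frac12$. Then $8|y|^2+s^2-1\geq4|y|^2\geq1$. So the middle term of $\varphi_k$ is at least $4|y|^2$, and $\varphi_k\geq0$.

Now suppose that $|y|\leq\frac12$. Then $|y_i+\eta_i|\leq1$ for every $i$, and hence
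\[
|y_{i+1}-\eta_{i+1}|\leq|y_{i+1}-y_i^2|+|y_i^2-\eta_i^2|
\leq|y_{i+1}-y_i^2|+|y_i-\eta_i|.
\]
Also $|y_1-\eta_1|\leq|4y_1-1|$. Summing, and using the Cauchy--Schwarz inequality, we obtain $(y_k-\eta_k)^2\leq kE(y)$. Therefore $y_k^2\leq2\eta_k^2+2kE(y)$, which gives $\varphi_k\geq-2\eta_k^2$.
\end{proof}

Let $\Phi_k(y_0,y,s)=y_0^4\varphi_k(y/y_0,s/y_0)$ be the corresponding quartic form. By Lemma \ref{L-1}, and by continuity at $y_0=0$,
\begin{equation}\label{E-Phi}
\Phi_k(y_0,y,s)\geq-2\eta_k^2y_0^4\qquad\text{on }\R^{k+2}.
\end{equation}

\begin{lem}\label{L-2}
It is $\AR$-hard to decide whether a nonzero integer quartic form is nonnegative.
\end{lem}

\begin{proof}
Take an instance of (A). Homogenise its polynomials to degree $2$ with a variable $x_0$, and adjoin the form $x_0^2-x_1^2-\cdots-x_{r+1}^2$. A nonzero real zero of this last form has $x_0\neq0$. So the resulting quadratic forms, in $n=r+2$ variables, have a common nonzero real zero if and only if the instance is solvable.

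Let $Q$ be the sum of their squares, and define $H$ and $\mu$ as in (B). The instance is solvable exactly when $\mu=0$. Let $k$ be the least integer with
\[
2^k\geq(4+2n+\lceil\log_2H\rceil)\,n8^n .
\]
Then $k$ is polynomially bounded in the size of the instance, and (B) shows that either $\mu=0$ or $\mu\geq\eta_k$. We can thus compute in polynomial time the form
\[
G(x,y_0,y,s)=Q(x)+(|x|^2-y_0^2)^2+\Phi_k(y_0,y,s).
\]

If $\mu=0$, take a unit vector $x$ with $Q(x)=0$, and take $y_0=1$. By Lemma \ref{L-1}, we have $G=-\eta_k^2<0$ for suitable $y$ and $s$.

If $\mu\geq\eta_k$, we use the inequality $\eta a^2+(a-b)^2\geq\eta b^2/(1+\eta)$, valid for $\eta>0$ and all real $a,b$. Together with \eqref{E-Phi} it gives
\[
G\geq\eta_k|x|^4+(|x|^2-y_0^2)^2-2\eta_k^2y_0^4
\geq\Bigl(\frac{\eta_k}{1+\eta_k}-2\eta_k^2\Bigr)y_0^4\geq0,
\]
since $\eta_k\leq\frac14$. So $G$ is nonnegative if and only if the instance is unsolvable.
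\end{proof}

We next pass from quartics to cubics. The construction is a version of those of Nesterov \cite{N} and Saunderson \cite{Sa}, arranged so that it accepts any quartic and keeps all coefficients rational.

Let $G(u)$ be a nonzero integer quartic form in $N$ variables, and let $K$ be twice the sum of the moduli of its coefficients. Put
\[
v=v(u)=u\otimes u=(u_iu_j)_{1\leq i,j\leq N}\in\R^{N^2},
\]
so that $|v|=|u|^2$. Writing each monomial of $G$ as a product of two coordinates of $v$, we get a symmetric matrix $B$ with $G=v^TBv$. Its entries lie in $\frac12\Z$, and their moduli sum to $K/2$. Hence $A=I-B/K$ has all its eigenvalues in $[\frac12,\frac32]$, and
\begin{equation}\label{E-A}
v^TAv=|u|^4-G(u)/K.
\end{equation}
With new variables $t\in\R$ and $z\in\R^{N^2}$, define the cubic form
\begin{equation}\label{E-C}
C_G(t,u,z)=t^3-Rt+c,\qquad R=|u|^2+z^TAz,\qquad c=z^TAv(u).
\end{equation}
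From now on, $e=(1,0,0)$ is the direction of $t$.

\begin{lem}\label{L-3}
The cubic $C_G$ is hyperbolic with respect to $e$ if and only if $G$ is nonnegative.
\end{lem}

\begin{proof}
The polynomial $t^3-Rt+c$ has only real zeros if and only if its discriminant $D=4R^3-27c^2$ is nonnegative. Put $\alpha=|u|^2$ and $\beta=z^TAz$. From \eqref{E-A} and the identity
\[
4(\alpha+\beta)^3-27\alpha^2\beta=(\alpha-2\beta)^2(4\alpha+\beta)
\]
we find that
\begin{equation}\label{E-D}
D=(\alpha-2\beta)^2(4\alpha+\beta)+27\bigl(\beta\,v^TAv-c^2\bigr)+\frac{27\beta}{K}\,G(u).
\end{equation}
The first term is nonnegative. So is the second, by the Cauchy--Schwarz inequality for the positive definite matrix $A$. Thus $G\geq0$ implies $D\geq0$.

Conversely, given $u\neq0$, choose $z$ to be a multiple of $v(u)$ with $\beta=\alpha/2$. The first two terms of \eqref{E-D} then vanish, and $D$ has the sign of $G(u)$.
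\end{proof}

\begin{proof}[Proof of Theorem \ref{T-1}]
A form $p$ fails to be hyperbolic with respect to $e$ exactly when $p(e)=0$, or $p(x+(a+ib)e)=0$ for some real $x,a,b$ with $b>0$. This is an existential condition, so our problem lies in $\AR$. Hardness follows from Lemmas \ref{L-2} and \ref{L-3}, because $t^{d-3}C_G$ is computable from $G$ in polynomial time and is hyperbolic if and only if $C_G$ is.
\end{proof}

\begin{cor}\label{C-1}
Hyperbolicity of cubics belongs to $\mathrm{coNP}$ if and only if $\ER=\mathrm{NP}$. It belongs to $\ER$ if and only if $\ER=\AR$.
\end{cor}

\begin{proof}
Both $\mathrm{coNP}$ and $\ER$ are closed under our reductions. So each contains an $\AR$-complete problem if and only if it contains $\AR$. Now take complements.
\end{proof}

The second statement concerns certificates with arbitrary real entries, such as determinantal representations or sums of squares. Unless $\ER=\AR$, no system of such certificates, of polynomial size and checked by polynomially many arithmetic operations and comparisons, covers all hyperbolic cubics.

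The obvious certificate of {\it non}-hyperbolicity is a {\it witness}, that is, a point $x$ for which \eqref{E-hyp} has a nonreal zero. The witnesses form an open cone, so that if there are any, then some have integer coordinates. We can show without any hypothesis that these may all be enormous.

\begin{observation}\label{O-1}
For every $k$ there is a non-hyperbolic integer cubic in $O(k^2)$ variables, nonzero at $e$ and with coefficients $O(k^2)$, such that every integer witness has a coordinate with at least $\frac13 2^k-O(\log(k+1))$ binary digits.
\end{observation}

\begin{proof}
Take $G=\Phi_k$, for which $N=k+2$ and $K=O(k^2)$. As $2KA$ is an integer matrix, $2KC_G$ is an integer cubic. It is not hyperbolic, by Lemmas \ref{L-1} and \ref{L-3}. At an integer witness $(t,u,z)$, the number $(2K)^3D$ is a negative integer. So \eqref{E-D} and \eqref{E-Phi} give
\[
\frac1{8K^3}\leq-D\leq\frac{54\eta_k^2}{K}\,\alpha^2\beta
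\leq\frac{81\eta_k^2}{K}\,|(u,z)|^6.
\]
Hence $|(u,z)|^6\geq2^{2^{k+1}}/(648K^2)$, and the claim follows.
\end{proof}

\begin{rem}
A form is {\it strictly} hyperbolic if the zeros of \eqref{E-hyp} are real and distinct for all $x\notin\R e$. By \eqref{E-D}, the cubic $C_G$ has this property exactly when $G$ is positive definite. Taking for $G$ the form $Q$ in the proof of Lemma \ref{L-2} shows that strict hyperbolicity is $\AR$-hard too. This easier statement needs neither Lemma \ref{L-1} nor (B).
\end{rem}

\section{Application to real stable polynomials}\label{S-3}

A polynomial is {\it multiaffine} if it has degree at most $1$ in each variable. Following Borcea, Br\"and\'en and Liggett \cite{BBL}, a probability measure $\nu$ on the subsets of a finite set is {\it strongly Rayleigh} if $\sum_I\nu(I)\prod_{i\in I}w_i$ is real stable.

\begin{thm}\label{T-2}
For each fixed $d\geq3$, real stability of rational forms of degree $d$ is $\AR$-complete. This remains true for multiaffine cubic forms in which every product of three distinct variables has a positive coefficient.
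\end{thm}

As in Chin's work \cite{Ch}, the plan is to compose a hyperbolic cubic with a linear map that sends the positive orthant into its hyperbolicity cone. We need two classical facts.
\begin{itemize}
\item[(C)] (G\aa rding \cite{G}.) If $p$ is hyperbolic with respect to $e$, then it is hyperbolic with respect to every vector in the connected component of $\{p\neq0\}$ that contains $e$.
\item[(D)] (Grace--Walsh--Szeg\H o; see \cite{COSW}.) If $f$ is a symmetric multiaffine complex polynomial and $\zeta_1,\ldots,\zeta_m$ lie in the open upper half-plane, then $f(\zeta_1,\ldots,\zeta_m)=f(\zeta,\ldots,\zeta)$ for some $\zeta$ in that half-plane.
\end{itemize}

Keep the notation of \eqref{E-C}. Put $M=N+N^2$, and let $b_1,\ldots,b_M$ be the standard basis of the space of pairs $x=(u,z)$. List the vectors $(3,\pm b_i)$ as $a_1,\ldots,a_{2M}$, and set
\[
L(w)=\sum_{j=1}^{2M}w_ja_j,\qquad S_G(w)=C_G(L(w)).
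\]
The map $L:\R^{2M}\to\R^{M+1}$ is onto, and sends $\mathbf 1=(1,\ldots,1)$ to $6Me$.

\begin{lem}\label{L-4}
\begin{itemize}
\item[(i)] Every monomial of degree $3$ has a positive coefficient in $S_G$.
\item[(ii)] The form $S_G$ is real stable if and only if $C_G$ is hyperbolic with respect to $e$.
\end{itemize}
\end{lem}

\begin{proof}
For (i), denote the symmetric multilinear forms attached to $C_G$, $R$ and $c$ by the same letters. For unit vectors $x,x',x''$ we have
\[
C_G\bigl((3,x),(3,x'),(3,x'')\bigr)
=27-R(x,x')-R(x,x'')-R(x',x'')+c(x,x',x'').
\]
Since $A$ has norm at most $\frac32$, each value of $R$ here has modulus at most $\frac32$. The same is true of $c(x,x',x'')$, which is an average of six terms like $z^TA(u'\otimes u'')$. So the right-hand side is at least $21$. Every coefficient of $S_G$ is such a value times a multinomial coefficient.

For (ii), suppose that $C_G$ is hyperbolic. By (i), it is positive on the image under $L$ of the open positive orthant. This image is a convex set containing $e$. So, by (C), $C_G$ is hyperbolic with respect to $L(w')$ whenever all coordinates of $w'$ are positive. For real $w$ it follows that
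\[
S_G(w+iw')=C_G\bigl(L(w)+iL(w')\bigr)\neq0.
\]
Conversely, suppose that $S_G$ is real stable. For real $w$, the real polynomial
\[
\tau\longmapsto S_G(w+\tau\mathbf 1)=C_G\bigl(L(w)+6M\tau e\bigr)
\]
has no zeros in the upper half-plane, and so has only real zeros. As $L$ is onto, $C_G$ is hyperbolic.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T-2}]
Having a zero with all imaginary parts positive is an existential condition, so the problem lies in $\AR$.

Introduce three variables $w_{j1},w_{j2},w_{j3}$ for each $j$. In each monomial of $S_G$, replace $w_j$, $w_j^2$ and $w_j^3$ by
\[
\frac{w_{j1}+w_{j2}+w_{j3}}3,\qquad
\frac{w_{j1}w_{j2}+w_{j1}w_{j3}+w_{j2}w_{j3}}3,\qquad
w_{j1}w_{j2}w_{j3},
\]
respectively. This gives, in polynomial time, a multiaffine cubic form $\widetilde S_G$ in $6M$ variables. All $\binom{6M}{3}$ of its coefficients are positive, by Lemma \ref{L-4}(i).

Setting $w_{j1}=w_{j2}=w_{j3}=w_j$ recovers $S_G$, so stability of $\widetilde S_G$ implies that of $S_G$. The converse follows on applying (D) to each triple of variables in turn. By Lemmas \ref{L-3} and \ref{L-4}, then, $\widetilde S_G$ is real stable if and only if $G$ is nonnegative, and Lemma \ref{L-2} gives hardness. For $d>3$, multiply $\widetilde S_G$ by $d-3$ new variables.
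\end{proof}

Dividing $\widetilde S_G$ by the sum of its coefficients, we obtain the following.

\begin{cor}\label{C-2}
Given a rational probability measure on the three-element subsets of a finite set, listed explicitly, it is $\AR$-complete to decide whether it is strongly Rayleigh.
\end{cor}

\section{Applications to other polynomials}\label{S-4}

Lemma \ref{L-2} also applies when the half-plane is replaced by the disc. With $G$, $N$ and $K$ as before, put
\begin{equation}\label{E-g}
g(z)=1-\frac1K\,G\Bigl(\frac{z_1+z_1^{-1}}2,\ldots,\frac{z_N+z_N^{-1}}2\Bigr),
\qquad Z=(z_1\cdots z_N)^4,
\end{equation}
where now $z=(z_1,\ldots,z_N)$ is complex. Each monomial of $G$ contributes at most $16$ terms to $g$, and $Zg$ is a polynomial. On the torus $|z_1|=\cdots=|z_N|=1$, the function $g$ takes values in $[\frac12,\frac32]$. Since $G$ is homogeneous, it is nonnegative if and only if it is nonnegative on $[-1,1]^N$. Therefore
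\begin{equation}\label{E-torus}
G\text{ is nonnegative}\iff |g|\leq1\text{ on the torus}.
\end{equation}

\subsection{Lee--Yang polynomials}

A polynomial has the {\it Lee--Yang property} if it does not vanish when all its variables have modulus less than $1$, nor when they all have modulus greater than $1$. Consider the self-inversive polynomial
\[
P_G(w,z)=1-2wZg(z)+w^2Z^2 .
\]
We split it into a polynomial with no zeros in the polydisc and a monomial multiple of its reciprocal. Ruelle \cite{R} used such splittings to characterise Lee--Yang polynomials. The first half of the next proof is also a several-variable form of the perturbation argument of Lal\'in and Smyth \cite{LS}.

\begin{lem}\label{L-5}
The polynomial $P_G$ has the Lee--Yang property if and only if $G$ is nonnegative.
\end{lem}

\begin{proof}
Suppose that $G\geq0$. By \eqref{E-torus} and the maximum principle, $|Zg|\leq1$ on the closed unit polydisc. For $0<\rho\leq1$, let
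\[
h_\rho=1-\rho wZg,\qquad h_\rho^*=wZ^2-\rho Zg .
\]
When all variables have modulus $1$, we have $h_\rho^*=wZ^2\overline{h_\rho}$. If $\rho<1$ then $h_\rho$ has no zeros on the closed polydisc, so the maximum principle gives $|h_\rho^*|\leq|h_\rho|$ there. Letting $\rho\to1$ gives $|h_1^*|\leq|h_1|$. In the open polydisc $h_1\neq0$ and $|w|<1$, so that $P_G=h_1+wh_1^*$ does not vanish. The exterior region is covered by the identity $P_G(w,z)=w^2Z^2P_G(1/w,1/z)$.

If $G$ is not nonnegative, then $g(z)>1$ at some point $z$ of the torus. The quadratic $1-2g(z)\zeta+\zeta^2$ then has a zero in $(0,1)$, so $P_G(\cdot,z)$ has a zero with $|w|<1$. By continuity of zeros, the same holds for $P_G(\cdot,\rho z)$ when $\rho<1$ is close to $1$.
\end{proof}

Failure of the Lee--Yang property is again an existential condition. So Lemmas \ref{L-2} and \ref{L-5} give the next result.

\begin{thm}\label{T-3}
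It is $\AR$-complete to decide whether a rational polynomial of degree at most $8$ in each variable has the Lee--Yang property.
\end{thm}

\subsection{Cosine sums}

Kurasov and Sarnak \cite{KS} obtained Fourier quasicrystals from the zeros of Lee--Yang polynomials along one-parameter subgroups of the torus. The same restriction transfers our lower bound to functions of a single variable. Here we claim hardness only.

\begin{cor}\label{C-3}
Consider finite sums $f(x)=\sum_\nu c_\nu\cos(\omega_\nu x)$, where the $c_\nu$ are rational and each $\omega_\nu$ is given as an integer combination of square roots of primes. It is $\AR$-hard to decide whether all zeros of $f$ are real.
\end{cor}

\begin{proof}
Let $\lambda_0,\ldots,\lambda_N$ be the square roots of the first $N+1$ primes, and put $\Lambda=\lambda_0+4(\lambda_1+\cdots+\lambda_N)$. Then
\[
f(x)=\cos(\Lambda x)-g\bigl(e^{i\lambda_1x},\ldots,e^{i\lambda_Nx}\bigr)
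\]
is a sum of the required kind, and
\[
2e^{i\Lambda x}f(x)=P_G\bigl(e^{i\lambda_0x},e^{i\lambda_1x},\ldots,e^{i\lambda_Nx}\bigr).
\]
If $G\geq0$, Lemma \ref{L-5} shows that all zeros of $f$ are real.

Otherwise, choose real $\theta_1,\ldots,\theta_N$ so that the function
\[
\gamma(x)=g\bigl(e^{i(\theta_1+\lambda_1x)},\ldots,e^{i(\theta_N+\lambda_Nx)}\bigr)
\]
satisfies $\gamma(0)>1$. For $y>0$, the points $\cos(\theta+i\Lambda y)$ with $\theta$ real form an ellipse with semi-axes $\cosh\Lambda y$ and $\sinh\Lambda y$. The point $\gamma(iy)$ lies outside this ellipse for small $y$. It lies inside for large $y$, because $\gamma(iy)=O(e^{(\Lambda-\lambda_0)y})$. Hence, for some real $\theta$ and some $y>0$, the function
\[
f_*(x)=\cos(\theta+\Lambda x)-\gamma(x)
\]
vanishes at $iy$. The same growth estimate shows that $f_*$ is not identically zero.

The numbers $\Lambda,\lambda_1,\ldots,\lambda_N$ are linearly independent over $\Q$. By Kronecker's theorem, $f_*$ is therefore a locally uniform limit of real translates of $f$. Hurwitz's theorem now shows that $f$ has a nonreal zero, and Lemma \ref{L-2} completes the proof.
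\end{proof}

\end{document}
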